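\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{main}{Theorem}
\newtheorem*{injconj}{Injectivity Conjecture}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fff}{{F^\ast}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\arr}{\rightarrow}
\newcommand{\larr}{\longrightarrow}
\newcommand{\se}{\subseteq}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Homology of $\GL_n$ and its parabolic subgroups]
{Homology of $\GL_n$ and its parabolic subgroups over an infinite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

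\begin{abstract}
Let $F$ be an infinite field. We give a short proof of Mirzaii's exact
sequence for $H_4(\GL_4(F),\z)$, and of his theorem that
$H_4(\GL_3(F),k)\arr H_4(\GL_4(F),k)$ is injective if $k$ is a field of
characteristic other than $2$ and $3$, or if $k=\z$ and $F$ is
algebraically closed. The proof is a Mayer--Vietoris argument for two
parabolic subgroups. It works with $4$ replaced by any $n\ge 3$.
\end{abstract}

\maketitle

\section{Introduction}

Milnor's $K$-groups measure the first failure of homology stability for the
groups $\GL_n=\GL_n(F)$ over an infinite field $F$. Indeed Suslin
\cite{suslin} showed that $H_n(\GL_m,\z)$ does not depend on $m$ once
$m\ge n$, and that the cokernel of
\[
H_n(\inc): H_n(\GL_{n-1},\z)\larr H_n(\GL_n,\z)
\]
is $K_n^M(F)$. The kernel is harder to reach. It is the subject of the
following case of a problem attributed to Suslin \cite[4.13]{sah}.

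\begin{injconj}
The map $H_n(\inc)$ becomes injective after tensoring with $\q$.
\end{injconj}

The case $n=3$ is due to Sah \cite{sah} and Elbaz-Vincent \cite{elbaz}.
Mirzaii \cite{mir1} reduced the conjecture to the exactness of the complexes
\begin{equation}\label{cx}
H_n(\fff\times\fff\times\GL_{n-2},k)\overset{\beta_2}{\larr}
H_n(\fff\times\GL_{n-1},k)\overset{\beta_1}{\larr}H_n(\GL_n,k)\arr 0.
\end{equation}
Here $\beta_1=H_n(\inc)$, $\beta_2=H_n(\alpha)-H_n(\inc)$, and $\alpha$
interchanges the first two diagonal entries. He then proved exactness for
$n=4$ and $k=\z$ by a long computation with configurations of up to seven
points in $\mathbb{P}^3$. Later Galatius, Kupers and Randal-Williams
\cite[Section 9.6]{gkrw} settled the conjecture, by combining Mirzaii's
reduction with their theory of cellular $E_\infty$-algebras. In their result
$k$ is a field with $(n-1)!\in k^\ast$, so it does not contain the integral
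exact sequence.

We give a direct proof of the following.

\begin{main}
Let $F$ be an infinite field, $k$ a principal ideal domain (for instance
$\z$ or a field) and $n\ge 3$.
\par {\rm (i)} The complex \eqref{cx} is exact.
\par {\rm (ii)} If $(n-1)!\in k^\ast$, then
$H_n(\GL_{n-1},k)\arr H_n(\GL_n,k)$ is injective.
\par {\rm (iii)} If $F$ is algebraically closed, the same map is injective
for $k=\z$.
\end{main}

The case $n=4$ contains all three parts of the main theorem of \cite{mir1}.
For general $n$, part (iii) was obtained in \cite[Theorem C]{mir2} with the
help of \cite{gkrw}. Part (i) for $k=\z[1/(n-2)!]$ and part (ii) for
$k=\z[1/(n-1)!]$ are conjectured in \cite[Sections 1, 2]{mir2}, and we know
of no earlier proof of them for $n\ge 5$.

The idea is as follows. We realize $H_\ast(\GL_n,\GL_{n-1})$ as the
equivariant homology of the complex of affine simplices in $F^n$, modulo
those whose affine span misses the origin. This complex is acyclic below
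degree $n$, and its equivariant homology for a parabolic subgroup is given by
a product formula (Lemma \ref{parabolic}). For $n\ge3$ the stabilizers of a
line and of a hyperplane containing it generate $\GL_n$. It follows that
every class in $H_{n+1}(\GL_n,\GL_{n-1})$ comes from these two subgroups,
glued along their intersection, and this describes the kernel of $H_n(\inc)$
(Proposition \ref{kernel}). No list of configurations is needed, and no
differential of a spectral sequence is computed. Besides standard homological
algebra we use only two classical theorems of Suslin (Theorems \ref{stab} and
\ref{centre}) and, for (iii), the divisibility theorem of Bass and Tate. All
three are also used in \cite{mir1}.

Several ingredients have earlier sources. Complexes of affine subspaces
missing the origin go back to Lusztig \cite{lusztig}. Gaining a degree by
multiplying two complexes is suggested by the double Steinberg module of
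\cite{gkrw}. The map $\nu_m$ of Section 2, and the use of the centre of
$\GL_{n-1}$ in the last step of Theorem \ref{inj}, are due to Mirzaii
\cite[Sections 3, 4]{mir1}, \cite[Section 2]{mir2}. We prove what we need of
these, replacing his computations with cycles by a Leibniz rule.

Throughout, $F$ is an infinite field, and chains and homology have
coefficients in a principal ideal domain $k$. We put
$K_m=K_m^M(F)\otimes_\z k$, so that $K_1=H_1(\fff)$. A pair of groups stands
for the pair of their classifying spaces, and
$(X,Y)\times(X',Y')=(X\times X',\,Y\times X'\cup X\times Y')$.

\section{Milnor $K$-groups}

Block sum makes $\bigoplus_{m,q}H_q(\GL_m)$ a ring. It is graded commutative
with respect to $q$, because conjugation acts trivially on homology. The
stabilization map is multiplication by the class $\sigma\in H_0(\GL_1)$ of a
point. Let $[t]\in H_1(\GL_1)$ be the class of $t\in\fff$.

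\begin{thm}[Suslin]\label{stab}
The map $\sigma:H_q(\GL_{m-1})\arr H_q(\GL_m)$ is bijective for $q<m$, and
$\{t_1,\dots,t_m\}\mapsto[t_1]\cdots[t_m]$ defines an isomorphism
\[
K_m\simeq H_m(\GL_m)/\sigma H_m(\GL_{m-1})=H_m(\GL_m,\GL_{m-1}).
\]
\end{thm}

For $k=\z$ see \cite[Theorem 3.4]{suslin} or \cite[3.25, 3.27]{ns}. The
general case follows by applying the universal coefficient theorem to the
pairs $(\GL_m,\GL_{m-1})$.

For $t\in\fff$ and $y\in H_q(\GL_m)$, let $\theta_ty\in H_{q+1}(\GL_m)$ be
the image of $[t]\times y$ under scalar multiplication
$\fff\times\GL_m\arr\GL_m$. The diagonal of $\fff$ sends $[t]$ to
$[t]\times1+1\times[t]$, and $\fff$ is abelian. Hence
\[
\theta_t(yy')=(\theta_ty)y'+(-1)^qy\,\theta_ty',\qquad
\theta_t\sigma=[t],\qquad \theta_s\theta_t=-\theta_t\theta_s .
\]
Define
\[
N_ty:=m[t]y-\sigma\,\theta_ty\ \in H_{q+1}(\GL_{m+1}).
\]

\begin{lem}\label{leibniz}
For $y\in H_q(\GL_m)$ and $s,t\in\fff$,
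\par {\rm (i)}
$\theta_sN_ty+\theta_tN_sy=-(m+1)\big([s]\theta_ty+[t]\theta_sy\big)$,
\par {\rm (ii)} $N_sN_ty+N_tN_sy=0$.
\end{lem}
\begin{proof}
By the Leibniz rule
\[
\theta_sN_ty=m(\theta_s\theta_t\sigma)y-m[t]\theta_sy-[s]\theta_ty
-\sigma\,\theta_s\theta_ty.
\]
The first and last terms are antisymmetric in $s,t$, which gives (i). Put
$z=[s]\theta_ty+[t]\theta_sy$. Then $[s]N_ty+[t]N_sy=-\sigma z$, so by (i)
the left side of (ii) is $-(m+1)\sigma z+(m+1)\sigma z=0$.
\end{proof}

\begin{prp}\label{nu}
The formula
$\nu_m\{t_1,\dots,t_m\}=N_{t_1}\cdots N_{t_{m-1}}[t_m]$ defines a $k$-linear
map $\nu_m:K_m\arr H_m(\GL_m)$. Its composite with $H_m(\GL_m)\arr K_m$ is
multiplication by $(m-1)!$.
\end{prp}
\begin{proof}
The expression is multilinear. We have
$N_s[t]=(1-\sigma\det_\ast)([s][t])$, and $1-\sigma\det_\ast$ vanishes on
$\sigma H_2(\GL_1)$. By Theorem \ref{stab}, $N_s[t]$ is therefore a linear
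function of $\{s,t\}\in K_2$. So the expression is antisymmetric, and
satisfies the Steinberg relation, in its last two variables. By Lemma
\ref{leibniz}(ii) it is antisymmetric in all variables, hence it factors
through $K_m$. The last claim holds because $N_t$ acts on $H_\ast(\GL_i)$ as
multiplication by $i[t]$, modulo multiples of $\sigma$.
\end{proof}

\section{Homology of $\GL_n$}

For a set $A$ let $EA$ be the simplicial set whose $p$-simplices are all
$(p+1)$-tuples in $A$. It is contractible if $A\neq\emptyset$, and
$E(A\times A')=EA\times EA'$. For a group $S$ put $BS=ES/S$. If $S$ acts on a
pair $(X,Y)$ of simplicial sets, put
\[
X_{hS}=(ES\times X)/S,\qquad H_\ast^S(X,Y)=H_\ast(X_{hS},Y_{hS}).
\]
The latter is the homology of $S$ with coefficients in the chain complex
$C_\ast(X,Y)$.

Let $V$ be a finite dimensional $F$-vector space. Let $YV\se EV$ consist of
the tuples whose affine span does not contain $0$. Equivalently, some linear
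form takes the value $1$ on every entry. For $S\se\GL(V)$ set
\[
h_\ast(S):=H_\ast^S(EV,YV).
\]

\begin{lem}\label{acyclic}
$H_q(EV,YV)=0$ for $q<\dim V$.
\end{lem}
\begin{proof}
This group is $\tilde H_{q-1}(YV)$. A reduced $(q-1)$-cycle of $YV$ involves
finitely many $q$-tuples, each spanning a proper linear subspace. As $F$ is
infinite, some $v\in V$ lies in none of these subspaces. The cone on the
cycle with vertex $v$ lies in $YV$.
\end{proof}

\begin{lem}\label{parabolic}
{\rm (i)} If $V=Fe\oplus V_0$ with $e\ne0$, the inclusion of the vertex $e$
induces an isomorphism $H_\ast(\GL(V_0))\simeq H_\ast^{\GL(V)}(YV)$. Hence
\[
H_\ast(\GL(V),\GL(V_0))\simeq h_\ast(\GL(V)).
\]
\par {\rm (ii)} Let $V=V_1\oplus\dots\oplus V_r$ with all $V_i\ne0$. Let
$L=\prod\GL(V_i)$, and let $P$ be the stabilizer of the flag
$V_1\subset V_1\oplus V_2\subset\cdots$. Then inclusion induces an
isomorphism
\[
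H_\ast^L\big((EV_1,YV_1)\times\dots\times(EV_r,YV_r)\big)\simeq h_\ast(P).
\]
\end{lem}

The proof is given in Section 5.

From now on let $n\ge3$, $V=F^n$ and $G=\GL_n$. Consider the block diagonal
subgroups
\[
L_1=\fff\times\GL_{n-1},\quad L_2=\GL_{n-1}\times\fff,\quad
L_0=L_1\cap L_2=\fff\times\GL_{n-2}\times\fff,
\]
and the corresponding block upper triangular groups $P_1$, $P_2$ and
$P_0=P_1\cap P_2$. For $S\se G$ let $S'$ consist of the elements of $S$ whose
\emph{second} row and column are those of the identity matrix. Deleting this
row and column, we identify
\begin{gather*}
G'=\GL_{n-1},\qquad L_0'=\fff\times\GL_{n-3}\times\fff,\\
L_1'=\fff\times\GL_{n-2},\qquad L_2'=\GL_{n-2}\times\fff.
\end{gather*}
By Theorem \ref{stab} and the K\"unneth theorem, the cross product makes
\[
T_1=K_1\otimes K_{n-1},\quad T_2=K_{n-1}\otimes K_1,\quad
T_0=K_1\otimes K_{n-2}\otimes K_1
\]
into submodules $T_i\se H_n(L_i,L_i')$. The inclusions of groups induce the
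maps $T_0\arr T_1$ and $T_0\arr T_2$ given by multiplication in Milnor
$K$-theory. Every element of $T_i$ lifts to $H_n(L_i)$, because symbols do.

Let $(L,P)$ be one of the pairs $(L_i,P_i)$, or $(G,G)$. As $L'$ fixes the
basis vector $e_2$, there are maps
\begin{equation}\label{zigzag}
(BL,BL')\longleftarrow\big((EV)_{hL},\{e_2\}_{hL'}\big)
\larr\big((EV)_{hP},(YV)_{hP}\big).
\end{equation}
The first is a homotopy equivalence, so we obtain
$\eps:H_\ast(L,L')\arr h_\ast(P)$.

\begin{cor}\label{epsilon}
The map $\eps:H_\ast(G,G')\arr h_\ast(G)$ is bijective. For $i=0,1,2$ the map
$\eps:H_\ast(L_i,L_i')\arr h_\ast(P_i)$ is surjective, and it restricts to an
isomorphism $T_i\simeq h_n(P_i)$.
\end{cor}
\begin{proof}
The first claim is Lemma \ref{parabolic}(i). Apply part (ii) of that lemma to
$P_1$, and then part (i) to each block. This identifies $\eps$ with the
natural map
\[
H_\ast\big(\fff\times(\GL_{n-1},\GL_{n-2})\big)\larr
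H_\ast\big((\fff,1)\times(\GL_{n-1},\GL_{n-2})\big).
\]
It is onto because $C_\ast(\fff)\arr C_\ast(\fff,1)$ is a split surjection of
complexes. The two factors on the right have no homology below degrees $1$
and $n-1$ respectively, so in degree $n$ the target is $K_1\otimes K_{n-1}$.
For $P_2$ and $P_0$ the argument is the same, with $\fff$ replaced by
$(\fff,1)$ in the last block, respectively in both outer blocks.
\end{proof}

\begin{prp}\label{kernel}
Let $x\in\ker(H_n(G')\arr H_n(G))$. There is an element
$u\in\ker(T_0\arr T_1\oplus T_2)$ with the following property. For every lift
$c\in H_n(L_0)$ of $u$ there are $a_i\in H_n(L_i')$, $i=1,2$, such that
\[
a_i=c\ \text{ in } H_n(L_i),\qquad x=a_1-a_2\ \text{ in } H_n(G').
\]
\end{prp}
\begin{proof}
{\bf Step 1}. Let $\Gamma\se EG$ consist of the tuples contained in one left
coset of $P_1$ or in one left coset of $P_2$. The set $P_1\cup P_2$ contains
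the diagonal matrices and all elementary matrices except
$e_{n1}(t)=[e_{n2}(t),e_{21}(1)]$. So it generates $G$. Thus $\Gamma$ is
connected, that is, $H_q(EG,\Gamma)=0$ for $q\le1$. By Lemma \ref{acyclic}
and the K\"unneth theorem, the chain complex of $(EG,\Gamma)\times(EV,YV)$ is
exact in degrees $\le n+1$. It consists of free $k[G]$-modules, so its
coinvariants are exact in these degrees too. Therefore
\[
\mathcal H:=H_{n+1}\big((\Gamma\times EV)/G,(\Gamma\times YV)/G\big)
\larr h_{n+1}(G)
\]
is surjective.

{\bf Step 2}. The pair defining $\mathcal H$ is the union of the pairs
$((EV)_{hP_i},(YV)_{hP_i})$ for $i=1,2$, which intersect in the pair for
$i=0$. Put
\[
(X,X')=(BL_1\cup BL_2,\ BL_1'\cup BL_2')\se(BG,BG').
\]
The maps \eqref{zigzag} commute with inclusions of subgroups. So they glue,
and give a map of Mayer--Vietoris sequences (sums are over $i=1,2$)
{\small
\[
\setlength{\arraycolsep}{2pt}
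\begin{array}{ccccccc}
\bigoplus H_{n+1}(L_i,L_i')&\arr&H_{n+1}(X,X')&\overset{\delta}{\arr}&
H_n(L_0,L_0')&\arr&\bigoplus H_n(L_i,L_i')\\
\big\downarrow&&\big\downarrow&&\big\downarrow&&\big\downarrow\\
\bigoplus h_{n+1}(P_i)&\arr&\mathcal H&\overset{\delta}{\arr}&
h_n(P_0)&\arr&\bigoplus h_n(P_i).
\end{array}
\]}%
We call all the vertical maps $\eps$. Lift $x$ to
$H_{n+1}(G,G')\simeq h_{n+1}(G)$, and then by Step 1 to $\eta\in\mathcal H$.
By Corollary \ref{epsilon}, $\delta\eta=\eps u$ for some $u\in T_0$, and $u$
vanishes in $T_1\oplus T_2$. Hence $u=\delta\xi$ with $\xi\in H_{n+1}(X,X')$.
Now $\delta(\eta-\eps\xi)=0$ and the left vertical map is onto. So we can
change $\xi$, keeping $\delta\xi=u$, to arrange $\eps\xi=\eta$. Then the
image of $\xi$ in $H_{n+1}(G,G')$ has boundary $x$.

{\bf Step 3}. Represent $\xi$ by $\gamma_2-\gamma_1$ with
$\gamma_i\in C_{n+1}(L_i)$. The equation $\delta\xi=u$ says that $u$ has a
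representative $c_0\in C_n(L_0)$ with $c_0-\partial\gamma_i\in C_n(L_i')$ for
$i=1,2$. After adding one chain of $L_0$ to both $\gamma_i$, we may take for
$c_0$ any representative of $u$. Take a cycle representing $c$. Then
$a_i:=c_0-\partial\gamma_i$ is a cycle of $L_i'$ which is homologous to $c_0$
in $L_i$, and $a_1-a_2=\partial(\gamma_2-\gamma_1)$ represents $x$.
\end{proof}

\section{Exactness and injectivity}

We now prove the theorem of the introduction.

\begin{thm}\label{exact}
The complex \eqref{cx} is exact for $n\ge3$.
\end{thm}
\begin{proof}
Write $\equiv$ for congruence modulo $\im(\beta_2)$ in $H_n(L_1)$. Define
\[
j:G'=\GL_{n-1}\arr L_1,\quad g\mapsto\diag(1,g),
\]
and let $w:L_2\arr L_1$ be the map $\diag(g,t)\mapsto\diag(t,g)$. For all
$a_i\in H_n(L_i')$ and $c\in H_n(L_0)$ we have
\begin{equation}\label{cong}
j_\ast a_1\equiv a_1,\qquad j_\ast a_2\equiv w_\ast a_2,\qquad
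c\equiv w_\ast c .
\end{equation}
Indeed, up to conjugation by permutation matrices in $L_1$, the three pairs
of homomorphisms being compared take the values
\[
\begin{array}{lll}
\diag(1,s,g)&\text{and}&\diag(s,1,g),\\
\diag(1,t,g)&\text{and}&\diag(t,1,g),\\
\diag(s,t,g)&\text{and}&\diag(t,s,g),
\end{array}
\]
where $s,t\in\fff$ and $g\in\GL_{n-2}$. If $x\in\ker(H_n(G')\arr H_n(G))$,
Proposition \ref{kernel} and \eqref{cong} give
\[
j_\ast x=j_\ast a_1-j_\ast a_2\equiv a_1-w_\ast a_2=c-w_\ast c\equiv0.
\]
Since $\beta_1j_\ast=\sigma$, it remains to show that $\beta_1$ induces a
bijection
\[
R:=H_n(L_1)/\big(\im(j_\ast)+\im(\beta_2)\big)\larr
H_n(\GL_n)/\sigma H_n(\GL_{n-1})=K_n .
\]

By the K\"unneth theorem
$H_n(L_1,L_1')=H_n(\GL_{n-1},\GL_{n-2})\oplus T_1$, where $T_1$ is the kernel
of the map induced by the projection $p:L_1\arr\GL_{n-1}$. So for
$z\in H_n(L_1)$, the relative class of $z-j_\ast p_\ast z$ lies in $T_1$.
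Moreover $H_n(L_1')$ vanishes in $R$, by \eqref{cong}. Hence there is a
surjection
\[
T_1\arr R,\qquad
t_1\otimes\{t_2,\dots,t_n\}\mapsto[t_1]\times([t_2]\cdots[t_n]).
\]
These elements of $R$ are antisymmetric in $t_1,t_2$ as well, because
\[
\beta_2([t_1]\times[t_2]\times y)=-[t_2]\times([t_1]y)-[t_1]\times([t_2]y).
\]
Thus they are antisymmetric in all variables, and they satisfy the Steinberg
relation in $t_2,t_3$. We get a surjection $K_n\arr R$ whose composite with
$R\arr K_n$ is the identity. So both maps are bijective.
\end{proof}

\begin{thm}\label{inj}
Let $n\ge2$. Assume that $(n-1)!\in k^\ast$, or that $F$ is algebraically
closed. Then $\sigma:H_n(\GL_{n-1})\arr H_n(\GL_n)$ is injective.
\end{thm}
\begin{proof}
For $n=2$ the determinant gives a left inverse. Let $n\ge3$, assume the
result for $n-1$, and put $m=n-2$. In both cases $(n-1)!$ acts invertibly on
$K_{n-1}$ and on $T_0,T_1,T_2$. For $F$ algebraically closed this holds
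because $K_{n-1}^M(F)$ is uniquely divisible \cite[1.2]{bt}, and so is
$\fff\otimes_\z\fff$, being a tensor product of two divisible groups.

Let $x\in\ker(\sigma)$ and take $u$ as in Proposition \ref{kernel}. Write
\[
u=(m+1)!\sum s\otimes\kappa\otimes t,\qquad y=\nu_m(\kappa)\in H_m(\GL_m),
\]
where $s,t\in\fff$, $\kappa\in K_m$ and $y$ depend on a suppressed summation
index. The sum $\sum s\otimes\kappa\otimes t$ vanishes in $T_1$ and in $T_2$.
Applying $\nu_{m+1}$ we get
\begin{equation}\label{rel}
\sum[s]\otimes N_ty=0=\sum[t]\otimes N_sy
\quad\text{in } H_1(\fff)\otimes H_{m+1}(\GL_{m+1}).
\end{equation}
By Proposition \ref{nu}, $c=m(m+1)\sum[s]\times y\times[t]$ is a lift of $u$.
Let $a_1,a_2$ be the classes which Proposition \ref{kernel} attaches to $c$.
Since $m[t]y=N_ty+\sigma\,\theta_ty$, it follows from \eqref{rel} that
\[
b_1=(-1)^m(m+1)\sum[s]\times\theta_ty,\qquad
b_2=(m+1)\sum\theta_sy\times[t]
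\]
are also classes $b_i\in H_n(L_i')$ with $b_i=c$ in $H_n(L_i)$.

We claim that $a_i=b_i$ in $H_n(G')$. Up to the order of the factors,
$a_i-b_i$ lies in the kernel of
$H_n(\fff\times\GL_m)\arr H_n(\fff\times\GL_{m+1})$. This map is the direct
sum of $\sigma:H_n(\GL_m)\arr H_n(\GL_{m+1})$ and
\begin{equation}\label{red}
H_n((\fff,1)\times\GL_m)\larr H_n((\fff,1)\times\GL_{m+1}).
\end{equation}
Now $H_q(\GL_m)\arr H_q(\GL_{m+1})$ is bijective for $q\le n-2$. For $q=n-1$
it is injective by induction, and it is split because
$\kappa\mapsto\nu_{n-1}(\kappa/(n-2)!)$ is a section of the map onto its
cokernel. By the K\"unneth theorem \eqref{red} is injective. So $a_i-b_i$
lies in the summand $H_n(\GL_m)$ and is killed by $\sigma$. On this summand
the map to $H_n(G')$ is $\sigma$, and the claim follows.

Finally, in $H_n(G')$, Lemma \ref{leibniz}(i) and \eqref{rel} give
\begin{align*}
x=b_1-b_2&=(-1)^m(m+1)\sum\big([s]\theta_ty+[t]\theta_sy\big)\\
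&=(-1)^{m+1}\sum\big(\theta_sN_ty+\theta_tN_sy\big)=0.\qedhere
\end{align*}
\end{proof}

\begin{rem}
For $n=2$ the complex \eqref{cx} is not exact in general
\cite[Section 4]{mir1}. In that case $P_1=P_2$, and the space $\Gamma$ in the
proof of Proposition \ref{kernel} is disconnected.
\end{rem}

\section{Proof of Lemma \ref{parabolic}}

The only input is the following result \cite[Theorem 1.9]{suslin}.

\begin{thm}[Suslin]\label{centre}
Let $G_1\se\GL_a$ and $G_2\se\GL_b$ be subgroups, one of which contains all
nonzero scalar matrices. Let $M$ be an $F$-subspace of the $a\times b$
matrices with $G_1M=M=MG_2$. Then the inclusion
\[
\begin{pmatrix}G_1&0\\0&G_2\end{pmatrix}\se
\begin{pmatrix}G_1&M\\0&G_2\end{pmatrix}
\]
induces an isomorphism on homology.
\end{thm}

\begin{proof}[Proof of Lemma \ref{parabolic}]
We use the notation of part (ii), allowing $r=1$. Put $U=V_1$ and
$W=V_2\oplus\dots\oplus V_r$, and let $\bar P\se\GL(W)$ be the group induced
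by $P$ on $V/U=W$. Write $U=Fe\oplus U_0$. Let $f$ be the linear form on $V$
with $f(e)=1$ and kernel $U_0\oplus W$, and let
$Q=\{g\in P: f\circ g=f\}$. In $YV$ consider
\[
\Delta=E(f^{-1}(1))=E(e+U_0)\times EW,\qquad Z=EU\times YW.
\]
Thus $Z$ consists of the tuples whose affine span misses $U$. The group $P$
preserves $Z$, and $Q$ preserves $\Delta$.

{\bf Step 1}. \emph{The map
$H_\ast^Q(\Delta,\Delta\cap Z)\arr H_\ast^P(YV,Z)$ is bijective.}

We show that the $Q$-orbits of simplices in $\Delta\setminus Z$ correspond
bijectively to the $P$-orbits of simplices in $YV\setminus Z$, and that the
inclusions of stabilizers induce isomorphisms on homology. By Shapiro's lemma
the map $H_\ast(Q,C_i(\Delta,\Delta\cap Z))\arr H_\ast(P,C_i(YV,Z))$ is then
bijective for every $i$, which suffices.

Let $x$ be a simplex in $YV\setminus Z$, and choose a point $w\in U$ of its
affine span. Let $\Phi\ne\emptyset$ be the set of linear forms on $V$ equal
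to $1$ on the entries of $x$. Each $\phi\in\Phi$ satisfies $\phi(w)=1$. Since
$P$ is transitive on the linear forms that are nonzero on $U$, the orbit of
$x$ meets $\Delta$. For $\phi,\phi'\in\Phi$, the transvection
\[
g(v)=v+(\phi'-\phi)(v)\,w
\]
lies in the stabilizer $P_x$ and satisfies $\phi\circ g=\phi'$. Suppose that
$x$ and $px$, with $p\in P$, both lie in $\Delta$. Then $f$ and $f\circ p$
belong to $\Phi$, so $pg\in Q$ for some $g\in P_x$, and $px\in Qx$. This
proves the statement about orbits.

Now let $x\in\Delta\setminus Z$, and let $D$ be its linear span. By choosing
vectors successively in the members of the flag, lift a basis of $V/D$
adapted to the image of the flag. Replacing each chosen vector $v$ by
$v-f(v)w$, we may assume that they lie in $\ker(f)$. They span a complement
$D'\se\ker(f)$ of $D$, and each member of the flag is the sum of its
intersections with $D$ and $D'$. With respect to $V=D\oplus D'$ we have
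\[
P_x=\begin{pmatrix}1&M\\0&S\end{pmatrix},\qquad
Q_x=\begin{pmatrix}1&M_0\\0&S\end{pmatrix}.
\]
Here $S\se\GL(D')$ and $M\se\Hom(D',D)$ consist of all maps respecting the
induced flags, and $M_0=\{\mu\in M:f\circ\mu=0\}$. As $S$ contains the
scalars, Theorem \ref{centre} applies to $S\se Q_x$ and to $S\se P_x$. Hence
$H_\ast(Q_x)\arr H_\ast(P_x)$ is bijective.

{\bf Step 2}. \emph{The following maps are bijective:}
\begin{align}
H_\ast^{\GL(U_0)\times\bar P}\big(\{e\}\times(EW,YW)\big)&\larr
H_\ast^Q(\Delta,\Delta\cap Z),\label{first}\\
H_\ast^{\GL(U)\times\bar P}(EV,Z)&\larr H_\ast^P(EV,Z).\label{second}
\end{align}

Each pair here is the product of $(EW,YW)$ with a contractible space, and the
projection to $(EW,YW)$ is equivariant. So we may replace each pair by
$(EW,YW)$, on which the four groups act through their common quotient
$\bar P$. The kernels of their maps to $\bar P$ are
\[
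\GL(U_0)\se\GL(U_0)\ltimes\Hom(Fe\oplus W,U_0),\quad
\GL(U)\se\GL(U)\ltimes\Hom(W,U).
\]
Both inclusions induce isomorphisms on homology, by Theorem \ref{centre}. The
claim follows by comparing Lyndon--Hochschild--Serre spectral sequences.

{\bf Step 3}. Composing \eqref{first} with Step 1 gives an isomorphism
\begin{equation}\label{third}
H_\ast^{\GL(U_0)\times\bar P}\big(\{e\}\times(EW,YW)\big)\simeq
H_\ast^P(YV,Z).
\end{equation}
If $r=1$, then $EW$ is a point and $YW$ and $Z$ are empty. So \eqref{third}
is part (i) of the lemma.

Let $r>1$, and put $Z_1=Z\cup(YU\times EW)\se YV$. The map \eqref{third}
factors through
\[
H_\ast^{\GL(U)\times\bar P}\big(YU\times(EW,YW)\big)
=H_\ast^{\GL(U)\times\bar P}(Z_1,Z).
\]
The map into this group is bijective, by part (i) for $U$ and the K\"unneth
theorem. Hence so is the map from it to $H_\ast^P(YV,Z)$. Using this and
\eqref{second}, apply the five lemma to the inclusion of triples
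$(EV,Z_1,Z)\se(EV,YV,Z)$. Since $(EV,Z_1)=(EU,YU)\times(EW,YW)$, we obtain
\[
H_\ast^{\GL(U)\times\bar P}\big((EU,YU)\times(EW,YW)\big)\simeq h_\ast(P).
\]
Part (ii) follows by induction on $r$ and the K\"unneth theorem.
\end{proof}

\end{document}
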